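\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[]{A simpler proof of Pasten's bound for the largest prime factor of $n^2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasten recently proved an inequality relating the radical and the largest prime factor of $n^2+1$, and deduced that this prime is $\gg(\log_2 n)^2/\log_4 n$. His proof combines Matveev's bound for linear forms in many logarithms with a theorem coming from Shimura curves. We prove the same inequality without the first of these results, using the box principle and one elementary determinant in its place.
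\end{abstract}

\maketitle

\section{Introduction}

The question of how small the prime factors of $n^2+1$ can be goes back to St\"ormer \cite{Stormer}. Let $P_n$ be the largest of these primes, let $R_n$ be their product, and let $\log_k$ denote the logarithm iterated $k$ times. In the 1930s Mahler \cite{Mahler} and Chowla \cite{Chowla} obtained $P_n\gg\log_2 n$. Linear forms in logarithms later led Haristoy \cite{Haristoy} to
\begin{equation}\label{EqnHaristoy}
P_n\gg \frac{(\log_2 n)\log_3 n}{\log_4 n},
\end{equation}
and by bringing in Shimura curves Pasten \cite{Pasten24} reached $P_n\gg(\log_2 n)^2/\log_3 n$. The purpose of this note is to simplify the proof of his recent refinement \cite{Pasten26}.

\begin{theorem}[Pasten]\label{ThmMain}
For all large $n$,
$$
(\log_2 n)^2\ll \log(R_n)\log_2(P_n).
$$
\end{theorem}

Chebyshev's estimate gives $\log R_n\ll P_n$, and either $P_n>(\log_2 n)^2$ or $\log_2P_n\ll\log_4 n$. Hence:

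\begin{corollary}[Pasten]
For all large $n$, we have $P_n\gg(\log_2 n)^2/\log_4 n$.
\end{corollary}

The proof in \cite{Pasten26} rests on three substantial results. The first is Theorem 4.2.1 of \cite{EvertseGyory}, which combines the geometry of numbers with Matveev's bound \cite{Matveev} for linear forms in $m$ logarithms. Matveev's factor $C^m$ is important there, since the factor $m^{O(m)}$ of older bounds would erase the gain over \cite{Pasten24}. The other two enter through Lemma 3.2 of \cite{Pasten24}. They are the Murty--Pasten bound for discriminants of elliptic curves and the following theorem, in which $v_p$ is the $p$-adic valuation.

\begin{theorem}[{\cite[Corollary 16.3]{PastenShimura}, in the form stated in \cite[\S 2.3]{Pasten24}}]\label{ThmShimura}
Let $\Sigma$ be a finite set of primes and let $\epsilon>0$. If $E/\Q$ is an elliptic curve that is semistable outside $\Sigma$, with conductor $N_E$ and minimal discriminant $\Delta_E$, then
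$$
\prod_{p\mid N_E,\ p\notin\Sigma}v_p(\Delta_E)\ll_{\Sigma,\epsilon}N_E^{11/2+\epsilon}.
$$
\end{theorem}

We keep Theorem \ref{ThmShimura}, which we do not know how to avoid, and we dispense with the other two results. The Murty--Pasten bound serves only to treat the primes $2$ and $3$, for which a congruence is enough. The real simplification concerns Matveev's theorem. Its role is taken by the next statement, which we prove from scratch.

\begin{proposition}\label{PropMany}
For all large $n$ with $\log R_n\le(\log_2 n)^2$,
$$
\#\left\{p: v_p(n^2+1)>(\log n)^{1/3}\right\}\gg\frac{\log_2 n}{\log_2 P_n}.
$$
\end{proposition}

Theorem \ref{ThmShimura} bounds the same count by $O(\log R_n/\log_2 n)$, and Theorem \ref{ThmMain} follows by comparing the two bounds. The count is also $O(P_n/\log P_n)$, so the proposition and Chebyshev's estimates already give an elementary proof of \eqref{EqnHaristoy}.

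The idea behind the proposition is as follows. The number $z=(n-i)/(n+i)$ is very close to $1$. If few primes have a large exponent in $z$, the box principle produces a second number $w$ close to $1$ whose exponents are nearly proportional to those of $z$. A determinant shows that no such $w$ exists. The many primes appear only in the box principle, and the zero estimate needed for the determinant amounts to counting the roots of a polynomial in one variable.

The closest precedent is Pasten's note \cite{PastenABC}, which builds on a preprint of Zhang \cite{Zhang} and proves $\log_2 c\ll\log R/\log_2 R$ for $abc$ triples of radical $R$. It too rounds multiples of an exponent vector, applies the box principle, and estimates a determinant with two blocks of binomial rows. That argument works with congruences and a growing number of auxiliary numbers, and it requires correction factors, an interpolation lemma proved in positive characteristic, and the Erd\H{o}s--Tur\'an inequality. At the archimedean place none of these is needed, and a single auxiliary number gives Theorem \ref{ThmMain} at full strength. Other sources are credited in the Acknowledgements.

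\section{Proofs}

Let $n\ge2$. Write
$$
n+i=u\gamma_1^{e_1}\cdots\gamma_r^{e_r},\qquad e_1\ge\dots\ge e_r\ge1,
$$
where $u$ is a unit and the $\gamma_j$ are primes of $\Z[i]$, no two of them associated. Since no rational prime divides $n+i$, the norms $p_j=|\gamma_j|^2$ are distinct rational primes, and $n^2+1=\prod_jp_j^{e_j}$. Note that neither $3$ nor $4$ divides $n^2+1$, so $P_n\ge5$. The numbers
$$
\xi_j=\frac{\bar\gamma_j}{\gamma_j},\qquad z=\frac{n-i}{n+i}=\frac{\bar u}{u}\prod_j\xi_j^{e_j}
$$
lie on the unit circle, and $|z-1|<2/n$. We write $\{t\}$ for the fractional part of $t$.

The following lemma resembles Liouville's inequality, except that the exponents of $w$ are measured from a multiple of $(e_1,\dots,e_r)$ rather than from the origin.

\begin{lemma}\label{LemmaDet}
Let $0<\lambda\le1/8$ and $f_1,\dots,f_r\in\Z$, and put
$$
w=\prod_j\xi_j^{f_j},\qquad \eta=\sum_j|f_j-\lambda e_j|\log p_j.
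$$
If $0<|w-1|\le\varepsilon$ for some $\varepsilon\in[1/n,1)$, then $\log(1/\varepsilon)\le32(\eta+6)$.
\end{lemma}

\begin{proof}
Let $T\ge1$ be the integer with $\varepsilon^{T+1}<1/n\le\varepsilon^T$, and let $K=16T$. By the box principle, there is a set $\mathcal Y$ of $2T$ integers $y\in[0,K)$ for which the numbers $\{\lambda y\}$ lie in one interval of length $1/8$. Let $S$ consist of the pairs
$$
(\lfloor\lambda y\rfloor,y)\quad\text{and}\quad(\lfloor\lambda y\rfloor,y+1)\qquad(y\in\mathcal Y).
$$
For $(x,y)\in S$ we have $0\le x,y\le K$, and $\lambda y-x$ stays in an interval of length $1/8+\lambda\le1/4$. Consider the matrix whose columns are indexed by $(x,y)\in S$ and whose $2T$ rows are
$$
a_k=\binom yk,\qquad b_k=\binom yk z^{-x}w^y\qquad(0\le k<T).
$$

\emph{The rows are independent.} A linear relation gives polynomials $U,V$ of degree less than $T$ with $U(y)=V(y)z^{-x}w^y$ on $S$. Comparing the two pairs attached to each $y\in\mathcal Y$, we see that
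$$
U(t+1)V(t)-wU(t)V(t+1)
$$
vanishes on $\mathcal Y$. This polynomial has degree less than $2T$, so it is zero. If $U$ and $V$ were both nonzero, its top coefficient would be $1-w$ times the product of theirs, which is impossible as $w\ne1$. So one of them is zero. The other then vanishes on $\mathcal Y$ and is zero as well. We may therefore fix a nonzero $2T\times2T$ minor $D$.

\emph{A lower bound for $D$.} Up to a unit, $z^{-x}w^y$ equals $\prod_j\xi_j^{s_j}$, where
$$
s_j=f_jy-e_jx=e_j(\lambda y-x)+(f_j-\lambda e_j)y.
$$
The largest and smallest values $s_j^+,s_j^-$ of $s_j$ on $S$ thus differ by at most $e_j/4+K|f_j-\lambda e_j|$. Put $d=\prod_j\gamma_j^{s_j^+}\bar\gamma_j^{-s_j^-}$. Then $dz^{-x}w^y\in\Z[i]$ on $S$, so $d^TD$ is a nonzero Gaussian integer. Hence
\begin{equation}\label{EqnLower}
|D|^{-1/T}\le|d|=\prod_jp_j^{(s_j^+-s_j^-)/2}\le(n^2+1)^{1/8}\exp(K\eta/2).
\end{equation}

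\emph{An upper bound for $D$.} Expanding $w^{y-k}$ in powers of $w-1$ gives
$$
b_k=w^k\sum_{l\ge k}\binom lk\binom yl(w-1)^{l-k}+\binom yk w^y(z^{-x}-1).
$$
The terms with $l<T$ are multiples of the rows $a_l$, so deleting them does not change $D$. We have $|w|=1$ and $|z^{-x}-1|\le2K/n\le2^K\varepsilon^T$. Using $\binom lk\le 2^K$ for $l\le K$ and $\sum_l\binom yl\le2^K$, we find that each entry of the new row $b_k$ has absolute value at most
$$
4^K\varepsilon^{T-k}+4^K\varepsilon^T\le2\cdot4^K\varepsilon^{T-k}.
$$
The entries of $a_k$ are at most $2^K$, and the expansion of $D$ has $(2T)!\le(4T^2)^T$ terms. As $\sum_{k<T}(T-k)=T(T+1)/2$ and $8T^2\le2^K$, we get
\begin{equation}\label{EqnUpper}
|D|^{1/T}\le8T^2\,8^K\varepsilon^{(T+1)/2}\le16^Kn^{-1/2}.
\end{equation}

Now multiply \eqref{EqnLower} by \eqref{EqnUpper} and use $n^2+1\le2n^2$. This gives
$$
\tfrac14\log n\le K\left(\eta/2+\log16\right)+\tfrac18\log2\le K(\eta/2+3).
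$$
Since $K\le16(\log n)/\log(1/\varepsilon)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMany}]
Let $A=e_1$. From $2^A\le n^2+1\le R_n^A$ and the hypothesis on $R_n$ we get
$$
\frac{2\log n}{(\log_2n)^2}\le A\le3\log n.
$$
So, for large $n$, we have $\log A\gg\log_2n$, $\sqrt A>(\log n)^{1/3}$ and $\log R_n\le A^{1/6}$. Let $m\ge1$ be the number of indices $j$ with $e_j>\sqrt A$, and let $M=\lceil\log P_n\rceil\ge2$. Since $\log M\ll\log_2P_n$, it is enough to show that
\begin{equation}\label{EqnGoal}
\log A\ll m\log M.
\end{equation}
This is clear if $M^m>A^{1/8}$, so we assume that $M^m\le A^{1/8}$.

Cut $[0,1)$ into $M$ equal intervals and the unit circle into $\lceil2\pi A^{1/8}\rceil$ equal arcs. For each integer $k\in[0,A^{1/3}]$, record the arc that contains
$$
w_k=\prod_j\xi_j^{\lfloor ke_j/A\rfloor},
$$
together with the intervals that contain $\{ke_j/A\}$ for $1\le j\le m$. There are at most $7A^{1/4}<A^{1/3}$ possible records, so two integers $k<k'$ have the same one. Put
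$$
\lambda=\frac{k'-k}{A},\qquad f_j=\left\lfloor\frac{k'e_j}{A}\right\rfloor-\left\lfloor\frac{ke_j}{A}\right\rfloor,\qquad w=\frac{w_{k'}}{w_k}=\prod_j\xi_j^{f_j}.
$$
Then $0<\lambda\le A^{-2/3}\le1/8$ and $|w-1|\le A^{-1/8}$. Also $w\ne1$. Indeed, $p_1$ is odd because $e_1\ge2$, so $\gamma_1$ and $\bar\gamma_1$ are not associated, and the exponent of $\bar\gamma_1$ in $w$ is $f_1=k'-k\ne0$.

It remains to bound the numbers $f_j-\lambda e_j=\{ke_j/A\}-\{k'e_j/A\}$. For $j\le m$ their absolute value is at most $1/M\le1/\log p_j$, by the choice of $k$ and $k'$. For $j>m$ it is at most $A^{-1/6}$, because both $ke_j/A$ and $k'e_j/A$ lie in $[0,A^{-1/6}]$. Therefore
$$
\eta=\sum_j|f_j-\lambda e_j|\log p_j\le m+A^{-1/6}\log R_n\le m+1.
$$
Lemma \ref{LemmaDet} with $\varepsilon=A^{-1/8}\ge1/n$ now gives $\log A\le256(m+7)$, which proves \eqref{EqnGoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
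Since $P_n\ge5$, we may assume that $\log R_n\le(\log_2n)^2$. As in \cite{Pasten24}, consider the elliptic curve
$$
E:\quad Y^2=X^3+3X+2n.
$$
This equation has $c_4=-144$ and discriminant $-1728(n^2+1)$. At each prime $p\ge5$ it is therefore minimal and has good or multiplicative reduction, with $v_p(\Delta_E)=v_p(n^2+1)$. As $N_E$ divides $\Delta_E$, and neither $3$ nor $4$ divides $n^2+1$, it follows that $N_E\le1728R_n$. For the same reason the primes $2$ and $3$ contribute nothing to $\prod_je_j$. So Theorem \ref{ThmShimura} with $\Sigma=\{2,3\}$ and $\epsilon=1/2$ gives $\prod_je_j\ll R_n^6$.

If $\mu$ of the exponents $e_j$ exceed $(\log n)^{1/3}$, then $(\log n)^{\mu/3}\ll R_n^6$. Together with Proposition \ref{PropMany}, this yields
$$
\frac{\log_2n}{\log_2P_n}\ll\mu\ll\frac{\log R_n}{\log_2n},
$$
as required.
\end{proof}

\section{Acknowledgements}

Theorem \ref{ThmMain}, the elliptic curve $E$, and the separation of large and small exponents are due to Pasten \cite{Pasten24,Pasten26}. The rounding construction, the two blocks of rows, and the proof of their independence by a shift are adapted from \cite{PastenABC}. That paper credits its underlying ideas to Zhang \cite{Zhang}, whose preprint is cited here only through it.

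Reducing many generators to two by the box principle is an idea of Bombieri \cite{Bombieri}, which Bugeaud \cite{Bugeaud} combined with linear forms in few logarithms. Lemma \ref{LemmaDet} is in substance a special estimate for two logarithms, proved by Laurent's method of interpolation determinants \cite{Laurent} with Fel'dman's binomial polynomials. The advantage of numbers close to $1$ was exploited by Shorey, and making arguments small by the box principle to avoid a factor $m^m$ has a counterpart in Matveev's work \cite{Matveev}. What this note contributes is the one-variable archimedean lemma and its use to obtain Theorem \ref{ThmMain}.

This note was written by the AI model Claude.

\end{document}
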